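\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{trace}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ii{{\mathrm{i}}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\newcommand\CL{{\mathcal L}}
\newcommand\HS{{\mathrm{HS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The determinant of a Wigner matrix of finite variance]{The limiting law of the determinant of a Wigner matrix of finite variance}
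\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic law of $\log|\det M_n|$ for a Wigner matrix $M_n=(\xi_{ij})$ whose atom distribution $\xi$ has mean zero and variance one, with no further moment hypothesis. Up to a deterministic shift, it is the law of $\sum_{i<j}\log(1+|\xi_{ij}|^2/n)$ plus an independent Gaussian of variance $\frac1\beta\log n$. In particular, the central limit theorem of the Gaussian ensembles holds for $M_n$ if and only if $\E\min(|\xi|^4,n^2)=o(\sqrt{\log n})$, and it holds after a change of centring if and only if $\E\min(|\xi|^4,n^2)=o(\log n)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The logarithm of the determinant of a large random matrix typically has Gaussian fluctuations of order $\sqrt{\log n}$. This paper is about the assumptions on the entries that this requires, and about what happens when they fail.

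For matrices with jointly independent entries the question has a long history. In the Gaussian case the determinant factors into independent terms \cite{Goodman}, which leads quickly to a central limit theorem. Following earlier claims of Girko, this theorem was proved for entries with subexponential tails by Nguyen and Vu \cite{NV}, and for entries with bounded fourth moment by Bao, Pan and Zhou \cite{BPZ}. Very recently, Liu, Shao, Shi and Xu \cite{LSSX} showed that uniform integrability of $|\xi|^4/\sqrt{\log(e+|\xi|)}$ is enough. For entries with bounded densities, they showed that uniform integrability of $|\xi|^4/\log(e+|\xi|)$ is enough after recentring, and they allowed higher powers of the logarithm after rescaling. They also gave examples showing that the first two conditions are sharp.

Those arguments use the independence of the rows. Our concern is with the Hermitian model, where this is not available.

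\begin{definition}[Wigner matrices]
A \emph{Wigner matrix} is a random Hermitian $n\times n$ matrix $M_n=(\xi_{ij})$ whose entries on and above the diagonal are independent and centred, with $\E|\xi_{ij}|^2=1$ for $i<j$ and $\E\xi_{ii}^2=O(1)$. We assume throughout that either all entries are real, in which case $\beta:=1$, or $\sup_n\max_{i<j}|\E\xi_{ij}^2|<1$, in which case $\beta:=2$. We say that $M_n$ has \emph{atom distribution} $\xi$ if the entries above the diagonal are copies of one random variable $\xi$ which does not depend on $n$.
\end{definition}

The only atom distributions of mean zero and variance one that this leaves out are the non-real constant multiples of real random variables. Some such exclusion is necessary, as a purely imaginary Hermitian matrix of odd order is singular.

For the Gaussian ensembles GOE and GUE, Delannay and Le Ca\"er \cite{DL} established the law
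\begin{equation}\label{classical}
\frac{\log|\det M_n|-\frac12\log n!+\frac14\log n}{\sqrt{\frac1\beta\log n}}\rightarrow N(0,1)_\R .
\end{equation}
Tao and Vu \cite{TV} gave a second proof, and extended \eqref{classical} to Wigner matrices which match one of these ensembles to fourth order and have sufficiently many moments. Bourgade and Mody \cite{BM} removed the matching hypothesis for subgaussian entries. Mody \cite{Mody} then treated generalized Wigner matrices with subexponential tails, including energies near the edge (see also \cite{JKOP}). Both \cite{BM} and \cite{Mody} raise the possibility of a finite moment hypothesis. We know of no earlier result which gives \eqref{classical} under a finite fourth moment.

Our first theorem identifies exactly when \eqref{classical} holds. Given an atom distribution $\xi$, put
$$T(n):=\E\min(|\xi|^4,n^2),\qquad \psi(n):=n^2\,\E\Big(\frac{|\xi|^2}n-\log\Big(1+\frac{|\xi|^2}n\Big)\Big).$$
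Both quantities are bounded when $\E|\xi|^4<\infty$.

\begin{theorem}[Criterion for the central limit theorem]\label{iff}
Let $M_n$ be a Wigner matrix with atom distribution $\xi$.
\begin{itemize}
\item[(i)] The law \eqref{classical} holds if and only if $T(n)=o(\sqrt{\log n})$.
\item[(ii)] There are reals $a_n$ with $(\log|\det M_n|-a_n)/\sqrt{\frac1\beta\log n}\rightarrow N(0,1)_\R$ if and only if $T(n)=o(\log n)$. In that case one can take $a_n=\frac12\log n!-\frac14\log n-\frac12\psi(n)$.
\end{itemize}
\end{theorem}

The two thresholds are Hermitian counterparts of those found in \cite{LSSX}. They come from a description of the log-determinant that is valid for every atom distribution and at every bulk energy. For real random variables $X_n,Y_n$ and a scale $\tau=\tau_n$, write $X_n\approx_\tau Y_n$ if
$$\sup_f|\E f(X_n/\tau)-\E f(Y_n/\tau)|\to0,$$
where $f$ ranges over the $1$-Lipschitz functions bounded by $1$ (and $f(-\infty):=0$). For $|E|<2$ let $m_E:=\frac12(-E+\ii\sqrt{4-E^2})$.

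\begin{theorem}[Limiting law under finite variance]\label{main}
Let $M_n$ be a Wigner matrix with atom distribution $\xi$, fix $E\in(-2,2)$, and let $\tau^2:=\log n+T(n)$. Then there are reals $a_n$ such that
\begin{equation}\label{law}
\log\Big|\det\Big(\frac{M_n}{\sqrt n}-E\Big)\Big|\approx_\tau a_n+\sum_{i<j}\log\Big|1-m_E^2\frac{|\xi_{ij}|^2}n\Big|+\sqrt{\tfrac1\beta\log n}\;Z,
\end{equation}
where $Z$ is a standard real Gaussian independent of $M_n$. If $\E|\xi|^3<\infty$, then \eqref{law} also holds with $\tau^2:=\log n+\psi(n)$ and $a_n:=\frac n2(E^2-2)$.
\end{theorem}

Informally, when $E=0$ and the third moment is finite, this says that
$$|\det M_n|\approx n^{n/2}e^{-n}\prod_{i<j}\Big(1+\frac{|\xi_{ij}|^2}n\Big)\exp\Big(N\big(0,\tfrac1\beta\log n\big)_\R\Big).$$
All of the dependence on $\xi$ is thus carried by a product of independent factors, and the classical theory of independent sums can be applied.

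\begin{corollary}[Heavy tails]\label{heavy}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $M_n$ has atom distribution $\xi$, with $\P(|\xi|>x)\sim cx^{-\alpha}$ for some $c>0$ and $2<\alpha\le4$. Then $(\log|\det M_n|-a_n)/\sigma_n\rightarrow N(0,1)_\R$ for suitable $a_n$, where $\sigma_n^2=(\frac1\beta+c)\log n$ if $\alpha=4$, and
$$\sigma_n^2=c\,n^{2-\alpha/2}\int_0^\infty\frac{\log(1+u)}{(1+u)u^{\alpha/2}}\,du\quad\text{if }\alpha<4.$$
\item[(ii)] For each $2\le p<4$ there is an atom distribution with $\E|\xi|^p<\infty$ for which no affine normalisation of $\log|\det M_n|$ converges to $N(0,1)_\R$.
\end{itemize}
\end{corollary}

The scale $n^{1-\alpha/4}$ in (i) was found by Benaych-Georges and Maltsev \cite{BGM} for the trace of the resolvent at a fixed point off the real axis.

The entries need not be identically distributed. The next result contains the central limit theorem of \cite{TV}.

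\begin{theorem}[Bounded fourth moments]\label{fourth}
Let $M_n$ be a Wigner matrix with $\E|\xi_{ij}|^4=O(1)$ for $i<j$, and fix $E\in(-2,2)$. Then
$$\frac{\log|\det(M_n/\sqrt n-E)|-\frac n4(E^2-2)}{\sqrt{\frac1\beta\log n}}\rightarrow N(0,1)_\R .$$
\end{theorem}

We do not treat the spectral edge or variance profiles, which \cite{Mody} covers for light tails. Nor do we evaluate the constant $a_n$ in \eqref{law} when $\E|\xi|^3=\infty$.

All of these results will be deduced, in Appendix \ref{moments}, from one statement about triangular arrays.

\begin{definition}[Admissible matrices]\label{adm}
Let $1/n\le\eps=o(1)$. A random Hermitian $n\times n$ matrix $H=(h_{ij})$ is \emph{$\eps$-admissible} if its entries on and above the diagonal are independent and centred with $\E|h_{ij}|^2\ll1/n$, and if for some fixed $c_0>0$ every off-diagonal entry $h$ satisfies the following, where $u:=|h|^2$.
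\begin{itemize}
\item[(A1)] $n\E\min(u,1)=1+O(\eps)$ and $n\E\min(u^2,1)\ll\eps$.
\item[(A2)] $\P(c_0\le\sqrt n|h-h'|\le1/c_0)\ge c_0$, where $h'$ is an independent copy of $h$.
\item[(A3)] In the case $\beta=1$, $h$ is real. In the case $\beta=2$, $n|\E h^2\one_{u\le1}|\le1-c_0$.
\end{itemize}
\end{definition}

\begin{theorem}[Limiting law for admissible matrices]\label{tech}
Let $H$ be $\eps$-admissible, let $E=E_n$ lie in a fixed compact subset of $(-2,2)$, and let $\tau^2:=\log n+n\eps$. Then for some reals $a_n$,
$$\log|\det(H-E)|\approx_\tau a_n+\sum_{i<j}\log\big|1-m_E^2|h_{ij}|^2\big|+\sqrt{\tfrac1\beta\log n}\;Z,$$
with $Z$ a standard Gaussian independent of $H$. One can take $a_n=n\Re m_E^2$ if in addition $\eps=o(n^{-1/2})$ and
\begin{equation}\label{extra}
n\E|h_{ij}|^2=1,\qquad\E|h_{ij}|^3\ll n^{-3/2}\qquad(i\ne j).
\end{equation}
\end{theorem}

The proof does not use the Gaussian case of \eqref{classical}, or Dyson Brownian motion. We add one row and column at a time, and simultaneously move the spectral parameter along a straight line towards $E$. For the right line, the log-determinants of the minors form an approximate martingale whose variance is given by the Ward identity (Section \ref{sec:flow}). Only the last $n\tau^{-3/2}$ rows are handled in this way. For the minor that precedes them the spectral parameter is far enough from the real axis that one can study a single entry at a time (Section \ref{sec:swap}).

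Two inputs have to be proved without moment hypotheses: a local semicircle law down to the scale $1/n$ (Section \ref{sec:local}), and a lower bound of order $1/n$ for the least singular value (Section \ref{sec:lsv}). With $2+\delta$ moments, a local law on slightly larger scales and bulk universality are due to Aggarwal \cite{Agg}. With a fourth moment, a least singular value bound of this order for real symmetric matrices is due to Vershynin \cite{Ver}.

Several ideas are borrowed. The first step of moving $E$ off the real axis is as in \cite{TV,BM}, and \cite{TV} obtains the Gaussian case from a martingale attached to the tridiagonal model. Our line is a characteristic of the complex Burgers equation. Such characteristics are widely used with continuous-time flows, for instance for Wigner matrices in \cite{SW} and for log-determinants in \cite{BM,CL}. In the local law, the use of a lower bound for a positive quadratic form goes back to \cite{ESY}, the descent through scales follows \cite{CMS}, and the moment inequality is in the spirit of \cite{LS}. The reduction of invertibility to anti-concentration of a quadratic form comes from \cite{CTV,Ver}.

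\subsection{Notation}
We write $X\ll Y$ or $X=O(Y)$ when $|X|\le CY$ with $C$ fixed (that is, independent of $n$), and $X\asymp Y$ when $X\ll Y\ll X$. Implied constants may depend on those in Definition \ref{adm}, but are otherwise uniform in the matrix and in the indices. We always take $n$ large. The symbols $O_\P$ and $o_\P$ refer to bounds in probability, and $\|\cdot\|$, $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms.

From now on $H$ is $\eps$-admissible, and $W$ denotes an $N\times N$ principal submatrix of $H$. For $z=E+\ii\eta$ with $\eta>0$ we set
$$t:=\frac Nn,\qquad G:=(W-z)^{-1},\qquad s:=\frac1n\tr G,\qquad\rho:=\eps+\frac1{n\eta}.$$
Note that the trace is divided by $n$ rather than $N$. A superscript $(k)$ or $(ij)$ means that the indicated rows and columns of $W$ are deleted. We use the standard facts
\begin{equation}\label{ward}
\sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=\frac{\Im G_{ii}}\eta,\qquad|s-s^{(k)}|\le\frac1{n\eta}.
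\end{equation}
We also use \emph{monotonicity}: for fixed $E$, the positive matrix $\eta\Im G$ increases with $\eta$, and $\eta^{-1}\Im G$ decreases.

\section{Quadratic forms in one row}

Fix an index $k$, and let $x$ be the $k$-th column of $W$ with its diagonal entry removed. Then
$$w_k:=1/G_{kk}=h_{kk}-z-x^*G^{(k)}x.$$
Let $\E_k$ denote expectation over $x$ and $h_{kk}$. Call $x_j$ \emph{large} if $|x_j|>1$, and let $\CL$ be the event that some $x_j$ is large. Put $x_j^\circ:=x_j\one_{|x_j|\le1}$, $\mu:=\E x^\circ$ and $y:=x^\circ-\mu$. By (A1) we have $\P(|x_j|>1)\ll\eps/n$, and so $|\mu_j|=|\E x_j\one_{|x_j|>1}|\ll\eps^{1/2}/n$ by Cauchy--Schwarz. Hence
\begin{equation}\label{trunc}
\P(\CL)\ll\eps,\quad\|\mu\|^2\ll\frac\eps n,\quad\E|y_j|^2=\frac{1+O(\eps)}n,\quad\E|y_j|^4\ll\frac\eps n,
\end{equation}
and $n|\E y_j^2|\le1-c_0/2$ when $\beta=2$. It follows that for deterministic coefficients $a_j$,
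\begin{equation}\label{linear}
\E\Big|\sum_ja_jy_j\Big|^4\ll\Big(\frac1n\sum_j|a_j|^2\Big)^2+\frac\eps n\sum_j|a_j|^4.
\end{equation}
Writing $A:=G^{(k)}$, define
\begin{gather*}
Q:=\sum_{i\ne j}\bar y_iA_{ij}y_j,\qquad U:=h_{kk}+s^{(k)}+Q-(x^\circ)^*Ax^\circ,\\
\Gamma^2:=1+\frac1{(n\eta)^2}+\frac1n\sum_j|A_{jj}|^2.
\end{gather*}
Thus
\begin{equation}\label{schur}
w_k=-z-s^{(k)}-Q+U\qquad\text{outside }\CL.
\end{equation}

\begin{lemma}[Moments of the Schur complement]\label{row}
We have $\E_kQ=0$ and
\begin{align}
\E_k|Q|^2&=\sum_{i\ne j}\Big(\E|y_i|^2\,\E|y_j|^2\,|A_{ij}|^2+\E\bar y_i^2\,\E y_j^2\,A_{ij}(A^*)_{ij}\Big),\label{q1}\\
\E_kQ^2&=\sum_{i\ne j}\Big(\E|y_i|^2\,\E|y_j|^2\,A_{ij}A_{ji}+\E\bar y_i^2\,\E y_j^2\,A_{ij}^2\Big).\label{q2}
\end{align}
Furthermore $|\E_kU|\ll\eps\Gamma$, $\E_k|U|^2\ll\eps\Gamma^2$, and
$$\E_k|Q|^2\ll\frac\Gamma{n\eta},\qquad\E_k|Q|^4\ll\frac{\Gamma^2}{(n\eta)^2}+\frac\eps{n^2}\sum_{i,j}|A_{ij}|^4.$$
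\end{lemma}

\begin{proof}
The identities follow on expanding, and the bound for $\E_k|Q|^2$ follows from \eqref{q1} and \eqref{ward}. Next, write
$$U=h_{kk}+\sum_j\Big(\frac1n-|y_j|^2\Big)A_{jj}-\mu^*Ay-y^*A\mu-\mu^*A\mu.$$
By \eqref{trunc}, the sum has mean $O(\eps\Gamma)$ and variance $O(\eps\Gamma^2)$. As $\|A\|\le1/\eta$, the two linear terms have variance $O(\eps/(n\eta)^2)$ and the last term is $O(\eps/(n\eta))$. This gives the claims about $U$.

Finally, $Q$ is the sum of the martingale differences $\bar y_j\alpha_j+y_j\alpha'_j$, where $\alpha_j:=\sum_{i<j}A_{ji}y_i$ and $\alpha_j':=\sum_{i<j}\bar y_iA_{ij}$. Rosenthal's martingale inequality \cite[Theorem 2.12]{HH} bounds $\E_k|Q|^4$ by a constant times the second moment of the sum of the conditional variances plus the sum of the fourth moments of the differences. Hence $\E_k|Q|^4\ll\frac1n\sum_j\E_k(|\alpha_j|^4+|\alpha_j'|^4)$, and we conclude by \eqref{linear} and \eqref{ward}.
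\end{proof}

Without higher moments, a quadratic form does not concentrate strongly. A positive form is nevertheless very unlikely to be small.

\begin{lemma}[Lower tail]\label{lower}
Let $A$ be a non-zero deterministic positive semi-definite matrix, and let $X$ be a matrix with two columns whose entries are independent and obey (A2). Then for some fixed $c>0$,
$$\P\Big(\lambda_{\min}(X^*AX)\le\frac cn\tr A\Big)\ll\exp(-c\tr A/\|A\|).$$
\end{lemma}

\begin{proof}
Let $x$ be one column of $X$, let $R\neq0$ be a deterministic matrix, and put $r:=\|R\|_\HS^2/\|R\|^2$. We first show that
\begin{equation}\label{ball}
\P(\|Rx\|\le c\|R\|_\HS/\sqrt n)\ll e^{-cr}.
\end{equation}
For an independent copy $x'$ and $d:=x-x'$, we have $\P(\|Rx\|\le a)^2\le\P(\|Rd\|\le2a)$. The vector $d$ has the same law as $(\sigma_jd_j)_j$, where the $\sigma_j$ are independent uniform signs. Let $J$ be the set of $j$ with $c_0\le\sqrt n|d_j|\le1/c_0$. By (A2) and Hoeffding's inequality, $\sum_{j\in J}\|Re_j\|^2\ge\frac{c_0}2\|R\|_\HS^2$ with probability $1-O(e^{-cr})$.

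Condition on such a $d$ and on the signs outside $J$. Then $\|R(\sigma_jd_j)_j\|$ is a convex function of the remaining signs, with Lipschitz constant $L\ll\|R\|/\sqrt n$ and mean square $\gg\|R\|_\HS^2/n$. Talagrand's inequality \cite{Tal} states that such a function differs from its median by more than $a$ with probability at most $4e^{-a^2/16L^2}$. In particular the median is within $O(L)$ of the root mean square, and \eqref{ball} follows (it is trivial for bounded $r$).

We may assume $\tr A\ge2\|A\|$. Condition on the other column $\tilde x$, and apply \eqref{ball} with $R=PA^{1/2}$, where $P$ projects orthogonally to $A^{1/2}\tilde x$. Here $\|R\|_\HS^2\ge\frac12\tr A$ and $\|R\|^2\le\|A\|$. So, outside an event of the stated probability, each of the two columns of $A^{1/2}X$ has squared distance $\gg\frac1n\tr A$ from the span of the other. The reciprocals of these squared distances are the diagonal entries of $(X^*AX)^{-1}$, and the claim follows.
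\end{proof}

\section{A local law without moment hypotheses}\label{sec:local}

Fix a small $\kappa>0$. Call $z=E+\ii\eta$ \emph{regular} for $W$ if $|E|\le5$, $1/n\le\eta\le5$, and either $|E|\le2\sqrt t-\kappa$ or $\eta\ge\kappa$. After halving $\kappa$, a regular point stays regular when $O(\log n)$ rows and columns are deleted. We allow such changes of $\kappa$ without comment.

Let $m_t=m_t(z)$ be the root of $tm_t^2+zm_t+1=0$ in the upper half-plane. Thus $m_1$ is the Stieltjes transform of the semicircle law, and $m_t(z)=t^{-1/2}m_1(z/\sqrt t)$ for $t>0$. For regular $z$ one has
\begin{equation}\label{mt}
|m_t|\asymp1,\quad|\partial_zm_t|+|\partial_tm_t|\ll1,\quad t|m_t|^2\le1,\quad\Im(z+tm_t)=\Im\frac{-1}{m_t}\ge8c_1
\end{equation}
for some fixed $0<c_1\le\kappa/8$.

For $i\ne j$, let $X$ consist of columns $i,j$ of $W$ with rows $i,j$ removed, and put
\begin{equation}\label{BV}
B:=\diag(h_{ii},h_{jj})-z-X^*G^{(ij)}X,\qquad V:=\begin{pmatrix}0&h_{ij}\\ \bar h_{ij}&0\end{pmatrix}.
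\end{equation}
Then $\det(W-z)=\det(W^{(ij)}-z)\det(B+V)$, and the $\{i,j\}$ block of $G$ is $(B+V)^{-1}$. Define
$$\Theta_{ij}:=\|(\Im B)^{-1}\|=\big\|(\eta+X^*(\Im G^{(ij)})X)^{-1}\big\|.$$
This is independent of $h_{ii},h_{ij},h_{jj}$, and it bounds $\|(B+V')^{-1}\|$ for every Hermitian $V'$. In particular it bounds $|G_{ii}|$ and $|G_{ij}|$. Monotonicity gives
\begin{equation}\label{mono}
\Theta_{ij}(E+\ii\eta)\le\lambda\,\Theta_{ij}(E+\ii\lambda\eta)\qquad(\lambda\ge1).
\end{equation}
When $\eta\ge\kappa$, all entries of $G$ are trivially bounded by $1/\kappa$. This covers the regular points of matrices with $N<2$, for which $\Theta_{ij}$ is not defined.

\begin{proposition}[Local law]\label{local}
There is a fixed $C_1\geq 1/\kappa$ such that for all regular $z$, all $\lambda\ge1$ and every fixed $p$,
$$\P(\Theta_{ij}>C_1\lambda)\ll_p(\lambda n\eta)^{-p},\qquad\E|s-tm_t|^2\ll\rho^{3/2}.$$
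\end{proposition}

\begin{proof}
Let $K$ be a large constant. Until Step 4 we assume $n\eta\ge K$. Define
$$I=I(\eta):=\inf_{\eta'\ge\eta}\big(\eta'+\Im s(E+\ii\eta')\big).$$
Then $I\ge\eta$ and $|I-I^{(k)}|\le1/(n\eta)$. By monotonicity, $I(\eta)\ge I(2\eta)/2$.

\emph{Step 1: the resolvent is bounded when $I$ is not small.} We claim that for $C_1$ large,
\begin{equation}\label{step1}
\P(\Theta_{ij}>C_1\lambda,\ I\ge c_1/8)\ll e^{-c\lambda n\eta}.
\end{equation}
On this event $I^{(ij)}\ge c_1/16$, and $\Theta_{ij}(E+\ii\lambda\eta)>C_1$ by \eqref{mono}. The latter forces $\lambda\eta<1/C_1\le c_1/32$, so that $\Im s^{(ij)}(E+\ii\lambda\eta)\ge c_1/32$. Condition on $W^{(ij)}$. The matrix $A=\Im G^{(ij)}(E+\ii\lambda\eta)$ has trace $\gg n$ and norm at most $1/(\lambda\eta)$, so Lemma \ref{lower} gives \eqref{step1}.

Put $T_k:=|G_{kk}|\one_{|G_{kk}|>C_1}$. Applying \eqref{step1} to $W$ and to $W^{(k)}$, we get
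\begin{equation}\label{tails}
\E\,T_k\one_{I\ge c_1/8}+\E\,(\Gamma^2-2-C_1^2)_+\one_{I^{(k)}\ge c_1/8}\ll e^{-cn\eta}.
\end{equation}

\emph{Step 2: a moment inequality.} Let $\Delta:=s+t/(z+s)$. Then
$$(z+s)\Delta=(s-tm_t)(s-1/m_t).$$
Since $\Im s\ge0$, \eqref{mt} gives $|s-1/m_t|\gg1$, and hence $|z+s|\ll|s-1/m_t|$. Therefore
\begin{equation}\label{stab}
|s-tm_t|\ll|\Delta|.
\end{equation}
Let $F$ be a function of $(I,s)$ with $|F|\le1$ which vanishes for $I<c_1/2$. Let $F^{(k)}$ be the same function of $(I^{(k)},s^{(k)})$. If either is non-zero, then $I,I^{(k)}\ge c_1/4$, and we restrict to this event.

Put $w:=-z-s^{(k)}$, so that $|w|\ge c_1/4$. Put also $g_k:=G_{kk}-1/w$, $Y:=U-Q$ and $\nu_k:=\min(1,|Y|+\one_\CL)$. Outside $\CL$ we have $G_{kk}=1/(w+Y)$ by \eqref{schur}. Separating the cases $|G_{kk}|\le C_1$ and $|G_{kk}|>C_1$, we obtain
$$|g_k|\ll\nu_k+T_k,\qquad|g_k+Y/w^2|\ll|Y|^2+\one_\CL(1+|Y|)+T_k.$$
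By Lemma \ref{row} and \eqref{trunc}, whenever $F^{(k)}\ne0$ we thus have $|\E_kg_k|\ll\rho\Gamma^2+\E_kT_k$. Also $\E_k\nu_k^2\ll\rho\Gamma^2$. Now $\Delta=\frac1n\sum_kg_k+O(1/(n\eta))$ by \eqref{ward}, and
$$\E Fg_k=\E\big(F^{(k)}\E_kg_k\big)+\E(F-F^{(k)})g_k.$$
Using \eqref{tails}, we conclude that
\begin{equation}\label{stein}
|\E F\Delta|\le C\max_k\Big(\rho\,\E\big(|F|+|F^{(k)}|\big)+\E|F-F^{(k)}|\nu_k\Big)+O(e^{-cn\eta}),
\end{equation}
where $C$ does not depend on $F$ or $K$.

\emph{Step 3: $I$ is rarely small.} By \eqref{mt} and \eqref{stab}, there is a fixed $0<\theta<1$ such that $|\Delta|\le2\theta$ implies $\Im(z+s)\ge4c_1$. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $0$ below $c_1/2$ and to $1$ above $c_1$. For an integer $p\ge1$, take
$$v:=\chi(I)\min(1,(|\Delta|-\theta)_+),\qquad F:=v^p\,\bar\Delta/|\Delta|.$$
Then $F\Delta\ge\theta v^p$. As $\Delta$ is a Lipschitz function of $s$ in the region $\Im(z+s)\ge c_1/4$, we have $|F-F^{(k)}|\ll_p\frac1{n\eta}(v+\frac1{n\eta})^{p-1}$. So \eqref{stein} yields
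$$\theta\,\E v^p\le2C\rho\,\E v^p+O_p\Big(\frac1{n\eta}\E\Big(v+\frac1{n\eta}\Big)^{p-1}\Big).$$
For $K$ large we have $2C\rho\le\theta/2$, and Young's inequality gives $\E v^p\ll_p(n\eta)^{-p}$. In particular,
\begin{equation}\label{step3}
\P(I\ge c_1,\ |\Delta|>2\theta)\ll_p(n\eta)^{-p}.
\end{equation}
Suppose that $I(2\eta)\ge2c_1$, so that $I(\eta)\ge c_1$. If also $|\Delta|\le2\theta$, then $\Im(z+s)\ge4c_1$, and monotonicity gives $I(\eta)\ge2c_1$. Hence $\P(I(\eta)<2c_1\le I(2\eta))\ll_p(n\eta)^{-p}$. We sum this over the scales $\eta,2\eta,4\eta,\dots$ below $2c_1$, recalling that $I(\eta')\ge\eta'$, to get
\begin{equation}\label{Ibig}
\P(I<2c_1)\ll_p(n\eta)^{-p}.
\end{equation}

\emph{Step 4: conclusion.} Let $z$ be any regular point. By \eqref{mono}, $\P(\Theta_{ij}>C_1\lambda)\le\P(\Theta_{ij}(E+\ii\lambda\eta)>C_1)$. The right side vanishes if $\lambda\eta\ge1$, and the first claim is trivial if $\lambda n\eta<K$. Otherwise it follows from \eqref{step1} and \eqref{Ibig} at height $\lambda\eta$. In particular, all moments of $s$ are bounded, which gives the second claim for $n\eta<K$.

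For $n\eta\ge K$, take $F:=\chi(I)\bar\Delta/\max(1,|\Delta|)$. Then $F\Delta\ge|F|^2$ and $|F-F^{(k)}|\ll1/(n\eta)$. By \eqref{tails}, $\E\nu_k^2\one_{I^{(k)}\ge c_1/4}\ll\rho$. So \eqref{stein} gives $\E|F|^2\ll\rho\,\E|F|+\rho^{3/2}$, and thus $\E|F|^2\ll\rho^{3/2}$. On the event $\{I\ge c_1,|\Delta|\le1\}$ we have $|s-tm_t|\ll|F|$. Its complement has probability $O_p((n\eta)^{-p})$ by \eqref{step3} and \eqref{Ibig}, and so contributes negligibly by Cauchy--Schwarz.
\end{proof}

At regular points, the entries of $G$ and $G^{(k)}$ therefore have bounded moments of every order. Lemma \ref{row} and \eqref{schur} now give
\begin{equation}\label{moms}
\begin{gathered}
\E|Q|^2\ll\frac1{n\eta},\qquad\E|Q|^4\ll\frac1{(n\eta)^2}+\eps,\qquad\E|U|^2\ll\eps,\\
\E|\E_kU|\ll\eps,\qquad\E\min(1,|w_k-1/m_t|^2)\ll\rho.
\end{gathered}
\end{equation}
We record two more consequences. The first describes the effect of one entry of arbitrary size.

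\begin{lemma}[One large entry]\label{entry}
Let $z$ be regular, let $B,V$ be as in \eqref{BV}, and put $\Xi_{ij}:=2+\Theta_{ij}+\|B\|$, which is independent of $h_{ij}$. Then $\E\Xi_{ij}\ll1$ and $\E(|B_{12}|^2+|B_{21}|^2)\ll1/(n\eta)$. For every value of $h_{ij}$,
$$\log|\det(B+V)|=\log(1+|h_{ij}|^2)+O(\log\Xi_{ij}),\qquad\log|B_{11}|=O(\log\Xi_{ij}).$$
\end{lemma}

\begin{proof}
Since the entries of $X$ are centred with variance $O(1/n)$, the terms $B_{12}$, $B_{21}$ and the off-diagonal parts of the quadratic forms in $B_{11}$, $B_{22}$ have second moment $O(\E\|G^{(ij)}\|_\HS^2/n^2)=O(1/(n\eta))$. The diagonal parts have bounded first moment. This proves the moment bounds.

Both singular values of $B+V$ lie between $\max(1/\Theta_{ij},|h_{ij}|-\|B\|)$ and $|h_{ij}|+\|B\|$, and so are within a factor $O(\Xi_{ij}^2)$ of $1+|h_{ij}|$. Finally, $1/\Theta_{ij}\le|\Im B_{11}|\le|B_{11}|\le\|B\|$.
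\end{proof}

The second consequence disposes of the second terms in \eqref{q1} and \eqref{q2} in the complex case.

\begin{lemma}[Transposed resolvents]\label{transpose}
Let $\beta=2$, let $z$ be regular, let $\tilde G$ be either $G$ or $G^*$, and let $\omega_j$ be deterministic with $|\omega_j|\le1$. Then
$$\E\Big|\eta\sum_j\omega_jG_{ij}\tilde G_{ij}\Big|\ll\rho^{1/4}+\eta.$$
\end{lemma}

\begin{proof}
Let $A:=\eta G\diag(\omega)\tilde G^{\mathsf T}$, so that we must bound $\E|A_{ii}|$. We have $|A_{ii}|\le|G_{ii}|$, $\|A\|\le1/\eta$ and $\|A\|_\HS\le\|G\|_\HS$. In particular we may assume $\eta<\kappa$. Let $\gamma_N\ll1$ be the supremum of $\E|A_{ii}|$ over all $i$, all $\omega$ and all $N\times N$ principal submatrices, with $z$ held fixed.

Let $x$ be the $i$-th column as before. For $j\ne i$ we have $G_{ij}=-G_{ii}(x^*G^{(i)})_j$, and similarly for $\tilde G$. Hence
$$A_{ii}=G_{ii}\tilde G_{ii}\Big(\eta\omega_i+\sum_{a,b}\bar x_a\bar x_bA^{(i)}_{ab}\Big).$$
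The computation in Lemma \ref{row} used only the three bounds on $A$ just listed. It shows that outside $\CL$, the double sum equals $\sum_a(\E\bar y_a^2)A^{(i)}_{aa}$ up to an error of $L^2$ norm $O(\rho^{1/2})$. By \eqref{moms}, outside an event of probability $O(\rho^{1/2})$ the event $\CL$ fails and $|G_{ii}|^2\le|m_t|^2+O(\rho^{1/4})$. The exceptional event contributes $O(\rho^{1/4})$ to $\E|A_{ii}|$. Since $t|m_t|^2\le1$ and $n|\E y_a^2|\le1-c_0/2$, we obtain
$$\gamma_N\le(1-c_0/2)\gamma_{N-1}+O(\rho^{1/4}+\eta).$$
Iterating $O(\log n)$ times proves the lemma.
\end{proof}

\section{The least singular value}\label{sec:lsv}

In the rest of the proof $|E|\le2-\kappa$.

\begin{proposition}[No eigenvalue very near $E$]\label{lsv}
Let $d$ be the distance from $E$ to the spectrum of $H$. For each fixed $0<\delta<1$,
$$\limsup_{n\to\infty}\P(d\le\delta/n)\ll\delta^{1/16},$$
with implied constant independent of $\delta$.
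\end{proposition}

\begin{proof}
Take $W=H$ and $z=E+\ii\delta/n$. By \eqref{mono} and Proposition \ref{local}, the entries of $G$ and $G^{(k)}$ have $L^p$ norm $O_p(1/\delta)$. If $d\le\delta/n$ then $\Im s\ge1/(2\delta)$. By the Markov and Cauchy--Schwarz inequalities,
$$\P(d\le\delta/n)\le2\delta\max_k\E|G_{kk}|\ll\delta^{1/2}+\max_k\P(|w_k|\le\delta^{1/2})^{1/2}.$$
We have $\P(\CL)=o(1)$, and $\E|U|^2=o(1)$ by Lemma \ref{row}. In view of \eqref{schur}, it suffices to show that
$$\E f(Q+z+s^{(k)})\ll\delta^{1/8}+o(1),$$
where $f:\C\to[0,1]$ is smooth, equals $1$ on the disc of radius $2\delta^{1/2}$ about $0$, and vanishes outside the disc of radius $3\delta^{1/2}$.

As in the invariance principle \cite{MOO}, we replace the $y_j$ one at a time by centred Gaussians with the same covariance matrices in $\R^2$. These Gaussians also obey the moment bounds in \eqref{trunc}. The form $Q$ is affine in $(y_j,\bar y_j)$, with coefficients whose fourth moments are $O_\delta(1)$ by \eqref{linear} and \eqref{ward}. Also $\E|y_j|^3\ll\eps^{1/2}/n$. Taylor expansion to second order shows that the total change in the expectation is $O_\delta(\eps^{1/2})=o(1)$. So we may assume that $y$ is Gaussian.

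By \eqref{q1}, (A3), \eqref{ward} and monotonicity,
\begin{align*}
\E_k|Q|^2\gg\frac1{n^2}\sum_{i\ne j}|G^{(k)}_{ij}|^2&\ge\frac{\Im s^{(k)}(z)}\delta-\frac{\Gamma^2}n\\
&\ge\delta^{1/2}\Im s^{(k)}(E+\ii\delta^{-1/2}/n)-\frac{\Gamma^2}n.
\end{align*}
By Proposition \ref{local}, this is $\gg\delta^{1/2}$ with probability $1-O(\delta^{3/4})-o(1)$. On that event the real or the imaginary part of $Q$ has conditional variance $\gg\delta^{1/2}$. The Carbery--Wright inequality \cite{CW} states that a real quadratic polynomial $P\neq 0$ in Gaussian variables obeys $\P(|P|\le r(\E P^2)^{1/2})\ll r^{1/2}$. We apply it with $r\asymp\delta^{1/4}$.
\end{proof}

Now take $z=E+\ii\eta$ with $\eta=4/n$, and let $\lambda_j$ be the eigenvalues of $H$. Then
$$0\le\log\frac{|\det(H-z)|}{|\det(H-E)|}\le\frac12\sum_j\frac{\eta^2}{(\lambda_j-E)^2}\le2\Big(1+\frac{\eta^2}{d^2}\Big)\Im s(z).$$
Propositions \ref{local} and \ref{lsv} therefore give
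\begin{equation}\label{reg}
\log|\det(H-E)|=\log|\det(H-E-4\ii/n)|+O_\P(1).
\end{equation}

\section{A martingale along the minors}\label{sec:flow}

Let $m:=m_1(E+4\ii/n)=m_E+O(1/n)$. Since $\Im m\gg1$, we have $|1-m^2u|\asymp1+u$ for $u\ge0$. Let $H_k$ be the upper left $k\times k$ minor of $H$, and put
$$z_k:=-\frac1m-\frac knm=E+\frac{4\ii}n+\Big(1-\frac kn\Big)m.$$
This choice ensures that $m_{k/n}(z_k)=m$ for every $k$. Writing $q=q_k:=n-k+1$, we have $n\Im z_k\asymp q$. After decreasing $\kappa$, the disc of radius $\frac12\Im z_k$ about $z_k$ is regular for $H_k$ and $H_{k-1}$. Indeed, $\Re z_k$ is in the bulk when $1-k/n$ is small, and otherwise $\Im z_k\gg1$. Define
\begin{align*}
S_k&:=\sum_{i<j\le k}\log\big|1-m^2|h_{ij}|^2\big|,\\
X_k&:=\log|\det(H_k-z_k)|-S_k+k\log|m|-\frac{k^2}n\Re m^2,
\end{align*}
so that $X_0=0$. Let $Q_k$ be the form $Q$ for the last row of $W=H_k$ at $z=z_k$, and set $D_k:=-\Re(mQ_k)$. In this section $\E_k$ is expectation conditional on $H_{k-1}$. The $D_k$ are martingale differences, with $\E D_k^2\ll1/q_k$.

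\begin{proposition}[Martingale approximation]\label{flow}
For $0\le a<b\le n$, each of
$$\E\Big|X_b-X_a-\sum_{a<k\le b}D_k\Big|,\qquad\sum_{a<k\le b}\E\Big|\E_kD_k^2-\frac1{\beta q_k}\Big|,\qquad\sum_{a<k\le b}\E D_k^4$$
is $O(1+(b-a)\eps)$.
\end{proposition}

\begin{proof}
Call a random variable at step $k$ \emph{negligible} if its $L^1$ norm is
$$O\big(\eps+(\eps/q)^{1/2}+q^{-5/4}\big).$$
These bounds sum over $a<k\le b$ to $O(1+(b-a)\eps)$. Martingale differences of variance $O(\eps+q^{-2})$ also have a sum of at most this size in $L^1$; call them \emph{small}. Here $\rho\asymp\eps+1/q$. The quantities $1/n$, $\rho^{3/2}$, $\rho^{3/4}q^{-1/2}$ and $\rho^{1/4}/q$ are negligible, the last because $\eps^{1/4}/q\le\eps+q^{-4/3}$.

In this proof we write $G:=(H_{k-1}-z_k)^{-1}$, $s:=\frac1n\tr G$ and $\delta:=s-\frac knm$. Proposition \ref{local} and \eqref{mt} give $\E|\delta|^2\ll\rho^{3/2}$. As $\frac1n\tr G^2$ is the derivative of $s$, the same proposition and Cauchy's formula give
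$$n^{-2}\E|\tr G^2|\ll1/n+\rho^{3/4}/q,$$
so that $n^{-2}\tr G^2$ is negligible.

\emph{The variance.} Apply \eqref{q1} and \eqref{q2}. When $\beta=1$ the two terms in each formula are equal. When $\beta=2$ the second terms are negligible, by Lemma \ref{transpose} with $\omega_j=n\E y_j^2$. Adding the terms $i=j$, and replacing $\E|y_j|^2$ by $1/n$, makes only a negligible change. So up to negligible errors, $\E_kQ_k^2$ equals $\frac2\beta n^{-2}\tr G^2$, which is itself negligible, and $\E_k|Q_k|^2$ equals
$$\frac2\beta\,\frac{\Im s}{n\Im z_k}=\frac2\beta\,\frac{\frac kn\Im m+\Im\delta}{4+(q-1)\Im m}=\frac2{\beta q}+\text{negligible}.$$
Since $\E_kD_k^2=\frac12|m|^2\E_k|Q_k|^2+\frac12\Re(m^2\E_kQ_k^2)$, the second estimate of the proposition follows. The third is contained in \eqref{moms}.

\emph{Moving the spectral parameter.} We have $H_{k-1}-z_{k-1}=(H_{k-1}-z_k)(1-\frac mnG)$, and $\|G\|/n\le\frac14$. Expanding the logarithm,
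\begin{equation}\label{move}
\begin{split}
\log\frac{|\det(H_{k-1}-z_k)|}{|\det(H_{k-1}-z_{k-1})|}&=\Re(ms)+O\Big(\frac{|\tr G^2|}{n^2}+\frac{\Im s}{q^2}\Big)\\
&=\frac kn\Re m^2+\Re(m\delta)+\text{negligible}.
\end{split}
\end{equation}

\emph{Adding a row.} We have $\det(H_k-z_k)=w_k\det(H_{k-1}-z_k)$. Put $u_j:=|h_{jk}|^2$ for $j<k$, and
$$\zeta:=m(U-Q_k-\delta),\qquad L_k:=\sum_{j:\,u_j>1}\log(1+u_j).$$
We claim that
\begin{equation}\label{addrow}
\log|w_k|=-\log|m|+\Re\zeta-\tfrac12\Re(m^2Q_k^2)+L_k+\text{negligible}.
\end{equation}

Outside $\CL$ we have $L_k=0$, and $w_k=(1+\zeta)/m$ by \eqref{schur}. If $|w_k|\ge1/C_1$, then
$$\log|1+\zeta|=\Re\zeta-\tfrac12\Re\zeta^2+O(\min(|\zeta|^2,|\zeta|^3)).$$
The error in \eqref{addrow} is then $O(|Q_k|^3+|U|^2+|\delta|^2+|Q_k||U|+|Q_k||\delta|)$. This is negligible by \eqref{moms} and Cauchy--Schwarz. The event $|w_k|<1/C_1$ has probability $O_p(q^{-p})$. On it the error is $O(1+\log|1/w_k|+|Q_k|^2)$, which has bounded second moment, so this event also contributes negligibly.

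On $\CL$, the quantity $\one_\CL(1+|\zeta|+|Q_k|^2)$ is negligible, again by \eqref{moms} and Cauchy--Schwarz. For any $j<k$ we have $w_k=\det(B+V)/B_{11}$, with $B,V$ attached to the pair $(j,k)$ in $H_k$. Choosing $j$ with $u_j>1$ and using Lemma \ref{entry}, we get
$$\one_\CL\big|\log|w_k|-L_k\big|\ll\sum_{j<k}\one_{u_j>1}\Big(\log\Xi_{jk}+\sum_{i\ne j}u_i\Big).$$
The bracket is independent of $u_j$ and has bounded mean, so the expectation is $O(\eps)$. This proves \eqref{addrow}.

\emph{Conclusion.} By \eqref{moms}, each of $U$ and $Q_k^2$ is the sum of a small term and its conditional mean, and both conditional means are negligible. Next, $\log|1-m^2u|$ equals $\log(1+u)+O(1)$ for $u>1$, and $-u\Re m^2+O(u^2)$ for $u\le1$. So (A1) gives
$$S_k-S_{k-1}=-\frac kn\Re m^2+L_k+\text{small}+\text{negligible}.$$
Add \eqref{move} to \eqref{addrow}, and subtract the last identity. The terms $\Re(m\delta)$ cancel, as do the terms $L_k$. What remains is
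$$X_k-X_{k-1}=D_k+\text{small}+\text{negligible},$$
and we sum over $k$.
\end{proof}

\section{Swapping a single entry}\label{sec:swap}

The error in Proposition \ref{flow} is too large to allow all $n$ rows when $n\eps$ is large. We treat most of the rows by a different method.

\begin{proposition}[A large minor]\label{swap}
Let $N=n-\ell$ with $n^{1/5}\le\ell\le n/2$, and put $\rho:=\eps+1/\ell$. Then
$$\Var X_N\ll n/\ell+n\eps\rho^{1/2}.$$
If \eqref{extra} holds, then also $|\E X_N|\ll(n/\ell)^{1/2}+n\eps\rho^{1/2}$.
\end{proposition}

\begin{proof}
Take $W=H_N$ and $z=z_N$, so that $n\eta\asymp\ell$ and $m_t=m$. Fix $i<j$, and write $h=h_{ij}$, $u=|h|^2$, $\Theta=\Theta_{ij}$, $\Xi=\Xi_{ij}$. When the $(i,j)$ entry is changed from $0$ to $h$, the quantity $X_N$ changes by
$$R(h):=\log\Big|\frac{\det(B+V)}{\det B}\Big|-\log|1-m^2u|.$$
By Lemma \ref{entry}, $R(h)=O(\log\Xi)$ for all $h$, and $\log\Xi$ has bounded moments of every order. The event $\Theta>C_1$ is independent of $h$ and has probability $O(n^{-100})$. Its contribution to everything below can therefore be ignored, and we assume $\Theta\le C_1$. Put
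$$b:=\min(1,|B_{12}|+|B_{21}|),\qquad\Lambda:=\min(1,\|B-1/m\|).$$
These are independent of $h$, and $b\ll\Lambda$. The diagonal entries of $B$ are the Schur complements $w_i$ for $W^{(j)}$ and $w_j$ for $W^{(i)}$. So Lemma \ref{entry} and \eqref{moms} give
\begin{equation}\label{bL}
\E b^2\ll1/\ell,\qquad\E\Lambda^2\ll\rho.
\end{equation}
Let $\Upsilon:=1/\det B-m^2$ and $l(h):=-(B_{12}\bar h+B_{21}h)/\det B$. As $\|B^{-1}\|\le C_1$, we have $|\Upsilon|\ll\Lambda$ and $|l(h)|\ll b|h|$. Expanding the $2\times2$ determinant,
$$R(h)=\log|1+g|,\qquad g:=\frac{l(h)-\Upsilon u}{1-m^2u}.$$

If $u\le1$, then $|1+g|\gg1$, because $\det B/\det(B+V)=\det(1-(B+V)^{-1}V)$ is bounded. So we may Taylor expand the logarithm. If $u>1$, then $|g|\ll\Lambda$. On considering separately the cases where $\Lambda$ is and is not below a small constant, we then get $|R(h)|\ll\Lambda\log\Xi$. Altogether, for all $h$,
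\begin{align}
|R(h)|&\ll b|h|+\min(u,1)\Lambda\log\Xi,\label{R1}\\
\big|R(h)-\Re\big(l(h)-\Upsilon u-\tfrac12l(h)^2\big)\big|&\ll b|h|^3+\min(u^2,u)\Lambda\log\Xi.\label{R2}
\end{align}

By \eqref{R1}, \eqref{bL}, (A1) and Cauchy--Schwarz,
$$\E R(h)^2\ll\frac1{n\ell}+\frac\eps n\rho^{1/2}.$$
Changing a diagonal entry from $0$ to $h_{ii}$ multiplies the determinant by a factor which, together with its reciprocal, is at most $1+|h_{ii}|\Theta_{ij}$ in magnitude. So the resulting change in $X_N$ has second moment $O(1/n)$. The Efron--Stein inequality bounds $\Var X_N$ by the sum of the second moments of all these changes, which proves the first claim.

Now assume \eqref{extra}. Together with (A1), it gives $n\E\min(u^2,u)\ll\eps$. Replace the off-diagonal entries one at a time by centred Gaussians with the same covariance matrices in $\R^2$. All the intermediate matrices are $\eps$-admissible with uniform constants. The polynomial subtracted in \eqref{R2} has degree two in $(h,\bar h)$, so its conditional expectation is unaffected by the replacement. By \eqref{R2} and \eqref{bL}, each replacement thus changes $\E X_N$ by
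$$O\Big(n^{-3/2}\ell^{-1/2}+\frac\eps n\rho^{1/2}\Big).$$
The final matrix is $\frac1n$-admissible, and for it Proposition \ref{flow} with $a=0$, $b=N$ gives $\E X_N=O(1)$. The second claim follows.
\end{proof}

\section{Proof of Theorem \ref{tech}}

Replacing $m$ by $m_E$ changes each term of $S_n$ by $O(|h_{ij}|^2/n)$, and so changes $S_n$ by $O_\P(1)$. Thus we may work with $S_n$ in place of the sum in the theorem. From \eqref{reg} and the definition of $X_n$,
$$\log|\det(H-E)|=n\Re m_E^2+S_n+X_n+O_\P(1).$$
Take $\ell:=\lfloor n\tau^{-3/2}\rfloor$ and $N:=n-\ell$. As $\log n\le\tau^2=o(n)$, Proposition \ref{swap} applies, and gives $\Var X_N\ll\tau^{3/2}+o(n\eps)=o(\tau^2)$. Also $\ell\eps\le\tau^{1/2}$. By Proposition \ref{flow},
\begin{equation}\label{decomp}
\log|\det(H-E)|=a_n+S_n+\sum_{N<k\le n}D_k+o_\P(\tau),\qquad a_n:=n\Re m_E^2+\E X_N.
\end{equation}
Suppose that \eqref{extra} holds and $\eps=o(n^{-1/2})$. Since $\eps+1/\ell\ll\tau^2/n$, Proposition \ref{swap} gives $|\E X_N|\ll\tau^{3/4}+\tau\eps\sqrt n=o(\tau)$. So in this case we may take $a_n=n\Re m_E^2$.

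Let $\sigma^2:=\frac1\beta\log n$. It remains to show that
\begin{equation}\label{goal}
S_n+\sum_{N<k\le n}D_k\approx_\tau S_n+\sigma Z.
\end{equation}
By passing to subsequences, we may assume that $\tau^2/\log n$ either tends to infinity or is bounded. In the first case \eqref{goal} is immediate, since the martingale and $\sigma Z$ both have variance $O(\log n)=o(\tau^2)$.

In the second case put $\ell':=\lfloor n/\log^2n\rfloor$ and $N':=n-\ell'>N$. Then $\ell'\eps=o(1)$. The sum $\sum_{N<k\le N'}D_k$ has variance $O(\log\log n)$ and may be discarded. With probability $1-O(\ell'\eps)$ the last $\ell'$ rows contain no large off-diagonal entry, and the terms of $S_n-S_{N'}$ coming from entries that are not large have total variance $O(\ell'\eps)$. So $S_n-S_{N'}$ is a constant plus $o_\P(1)$, and we may replace $S_n$ by $S_{N'}$ on both sides of \eqref{goal}. By Proposition \ref{flow},
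$$\E\Big|\sigma^{-2}\sum_{k>N'}\E_kD_k^2-1\Big|\to0,\qquad\sigma^{-4}\sum_{k>N'}\E D_k^4\to0.$$
By Markov's inequality, these limits also hold conditionally on $H_{N'}$, uniformly over the values of $H_{N'}$ outside a set of probability $o(1)$.

The martingale central limit theorem \cite[Corollary 3.1]{HH} implies that the sum of an array of martingale differences converges to $N(0,1)_\R$ if the conditional variances add up to $1+o_\P(1)$ and the fourth moments add up to $o(1)$. Applying it along any sequence of such values of $H_{N'}$, we see that the conditional law of $\sigma^{-1}\sum_{k>N'}D_k$ converges to $N(0,1)_\R$, uniformly over these values. As $S_{N'}$ is determined by $H_{N'}$ and $\sigma\le\tau$, this gives \eqref{goal}. The proof of Theorem \ref{tech} is complete.

\appendix

\section{Deduction of the remaining results}\label{moments}

When $M_n$ has atom distribution $\xi$, we write $u:=|\xi|^2/n$. Then
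\begin{equation}\label{Tpsi}
T(n)=n^2\E\min(u^2,1)\le n^2\E\min(u^2,u)\asymp\psi(n)\ll\sum_{k\ge0}2^{-k}T(2^kn),
\end{equation}
the last step because $\min(u^2,u)\ll\sum_k2^{-k}\min(u^2,4^k)$. By dominated convergence, $T(n)=o(n)$ always, and $\psi(n)=o(\sqrt n)$ if $\E|\xi|^3<\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
Very large values of $\xi$ contribute to its variance without appearing in the matrix, so we first rescale. Let $v:=\E\min(|\xi|^2,n)$, which tends to $1$, and put $H:=M_n/\sqrt{nv}$ and $\eps:=(1+T(n))/n$. Then
$$n\E\min(|h_{12}|^2,1)=v^{-1}\E\min(|\xi|^2,nv)=1+O\big(n\P(|\xi|^2>nv)\big)=1+O(\eps).$$
The second half of (A1) is clear. Condition (A2) holds because $\xi$ is not constant, and (A3) holds by dominated convergence.

Apply Theorem \ref{tech} at the energy $E':=E/\sqrt v$, noting that
$$\log|\det(M_n/\sqrt n-E)|=\tfrac n2\log v+\log|\det(H-E')|.$$
Since $m_{E'}^2/v\to m_E^2$, we have $\log|1-m_{E'}^2u/v|-\log|1-m_E^2u|=o(1)\min(u,1)$ uniformly in $u$. So the sum in Theorem \ref{tech} differs from the sum in \eqref{law} by a random variable of variance $o(T(n))$. Absorbing its mean into $a_n$ gives \eqref{law}.

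If $\E|\xi|^3<\infty$, take instead $H:=M_n/\sqrt n$ and $\eps:=(1+\psi(n))/n=o(n^{-1/2})$. This matrix is $\eps$-admissible by \eqref{Tpsi}, and it obeys \eqref{extra}. Finally, $\Re m_E^2=\frac12(E^2-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
The matrix $M_n/\sqrt n$ is $\frac1n$-admissible, with (A2) following from the Paley--Zygmund and Chebyshev inequalities. It also obeys \eqref{extra}. For all $u\ge0$, the quantity $\log|1-m_E^2u|$ is both $O(u)$ and $-u\Re m_E^2+O(u^2)$. So the sum in Theorem \ref{tech} has mean $-\frac n2\Re m_E^2+O(1)$ and variance $O(1)$, and the claim follows.
\end{proof}

From now on $E=0$, so that $m_E^2=-1$. The sum in \eqref{law} is then a sum $S$ of $\binom n2$ independent copies of $Y:=\log(1+u)$.

\begin{proof}[Proof of Theorem \ref{iff}]
Suppose that $T(n)=o(\log n)$. Then $\psi(n)=o(\log n)$ by \eqref{Tpsi}. Also $\E|\xi|^3<\infty$, since $\P(|\xi|^2>n)\le T(n)/n^2$. As $Y^2\le\min(u^2,u)$, we have $\Var S=o(\log n)$, while $\E S=\frac n2-\frac12\psi(n)+O(1)$. The second part of Theorem \ref{main} therefore gives the limit in (ii) with centring $\frac n2\log n-\frac n2-\frac12\psi(n)$. By Stirling's formula this is within $O(1)$ of the stated $a_n$.

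Conversely, suppose that the limit in (ii) holds for some $a_n$, but $T(n)\ne o(\log n)$. Let $\tau^2=\log n+T(n)$, and pass to a subsequence along which $\log n/\tau^2\to\gamma<1$. Then $(\log|\det M_n|-a_n)/\tau\rightarrow N(0,\gamma/\beta)_\R$. Comparing the absolute values of the characteristic functions of the two sides of \eqref{law}, we find that $|\E e^{\ii\theta S/\tau}|\to1$ uniformly for $|\theta|\le1$. If $Y'$ is an independent copy of $Y$, this means that
$$n^2\,\E\big(1-\cos(\theta(Y-Y')/\tau)\big)\to0$$
uniformly for $|\theta|\le1$. Integrating in $\theta$ gives $n^2\E\min((Y-Y')^2,\tau^2)=o(\tau^2)$. Since $\P(Y'\le2/n)\ge\frac12$, it follows that
$$T(n)\ll1+n^2\E\min\big((Y-2/n)_+^2,1\big)=o(\tau^2).$$
This contradicts $T(n)/\tau^2\to1-\gamma>0$, and proves (ii).

By (ii), the law \eqref{classical} holds exactly when $T(n)=o(\log n)$ and $\psi(n)=o(\sqrt{\log n})$. By \eqref{Tpsi}, this is equivalent to $T(n)=o(\sqrt{\log n})$.
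\end{proof}

\begin{proof}[Proof of Corollary \ref{heavy}]
For (i), we use the formula
$$\E Y^p=\int_0^\infty\frac{p\log^{p-1}(1+x)}{1+x}\,\P(|\xi|^2>nx)\,dx$$
and the bound $\E Y\le1/n$. They show that $\Var S\sim c\log n$ if $\alpha=4$, that $\Var S\sim\sigma_n^2$ if $\alpha<4$, and that $n^2\E Y^4\ll n^{2-\alpha/2}=o(\sigma_n^4)$ in both cases. By Lyapunov's theorem $S$ is asymptotically Gaussian. Since $T(n)\asymp\sigma_n^2$, the claim follows from Theorem \ref{main}.

For (ii), choose $\frac12<\gamma<\frac2p$ and a rapidly increasing sequence $n_k$. Let $\xi$ be real and symmetric with $\P(|\xi|=n_k^\gamma)=n_k^{-2}$ for each $k$. Put the remaining mass on a pair of points $\pm b$ chosen so that the variance is one. Then $\E|\xi|^p<\infty$.

If the $n_k$ grow fast enough, then for $n=n_k$ we have $T(n)\ll\log n$, the values of $|\xi|$ below $n^\gamma$ contribute $O(\log n)$ to $\Var S$, and with probability $1-o(1)$ no off-diagonal entry exceeds $n^\gamma$ in magnitude. The number of entries above the diagonal of magnitude $n^\gamma$ converges to a Poisson variable $\Pi$ of mean $\frac12$. Each of them adds $(2\gamma-1+o(1))\log n$ to $S$. By Theorem \ref{main}, $(\log|\det M_n|-a_n)/\log n\rightarrow(2\gamma-1)\Pi$ along this subsequence, for suitable $a_n$. By the convergence of types theorem, no affine normalisation can have the limit $N(0,1)_\R$.
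\end{proof}

\end{document}
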